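\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\claimend}{\hfill$\bigtriangledown$\bigskip}
\newcommand{\claim}[1]{\bigskip\noindent{\bf Claim #1.}}
\newcommand{\claimproof}[1]{\medskip\noindent{\it Proof of Claim #1.}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Absence of moving solitons for the defocusing NLS]
{Absence of moving solitons and a sharp universal bound for the defocusing NLS equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The defocusing nonlinear Schr\"odinger equation on the half-line is known to have no solitons when the boundary data decay sufficiently fast. We treat arbitrary boundary data. We prove that every solution which is bounded in $H^1$ satisfies $\limsup_{t\to\infty}\sup_{x\geq R}|q(x,t)|\leq 1/R$ for each $R>0$, and that this bound is optimal. The solution tends uniformly to zero if and only if its Dirichlet or its Neumann value tends to zero, at any rate.
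\end{abstract}

\maketitle

\section{Introduction}

On the line, the solitons of the nonlinear Schr\"odinger (NLS) equation are encoded by the eigenvalues of the Zakharov--Shabat operator. For the defocusing equation with decaying data there are no eigenvalues, and hence no solitons \cite{FT}. On the half-line the question is more delicate, because the boundary can supply mass and energy. If the Dirichlet and Neumann values both decay, then solitons would correspond to zeros of a spectral function $d(k)$ introduced by Fokas, Its, and Sung \cite{FIS}. Lenells \cite{L} proved that there are no such zeros, which settled a conjecture from \cite{FIS,MQ}. Antonopoulou and Kamvissis \cite{AK1,AK2} dispensed with the assumption on the Neumann value. They showed that the solution tends uniformly to zero if $xq(x,0)\in L^2$ and the Dirichlet value and its derivative decay faster than $t^{-3/2}$ and $t^{-5/2}$, respectively. For zero initial data and rapidly decaying Dirichlet data, precise asymptotics have recently been obtained in \cite{ACK}.

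All these results require the boundary data to decay at a definite rate. Without any decay, localized structures do exist. The functions
\begin{align}\label{standing}
\frac{\sqrt{\omega}\,e^{i\omega t}}{\sinh(\sqrt{\omega}\,(x+x_0))}\qquad\text{and}\qquad \frac{1}{x+x_0},\qquad \omega>0,\quad x_0>0,
\end{align}
solve the defocusing equation for $x\geq0$; see \cite{L2,LL} for further examples and related asymptotics. They are of the kind contemplated in \cite{L}: singular on the line, but regular on the half-line. One may ask whether suitable boundary data can launch such a structure into the interior, and how large it can be.

In this paper, we answer both questions for solutions of bounded mass and energy, with no assumption on the boundary values. No soliton can leave the boundary, and whatever remains at a finite distance $x$ from it is asymptotically bounded by $1/x$. The bound is independent of the initial and boundary data, and the rational solution in (\ref{standing}) shows that it is sharp. It follows that there are no solitons at all as soon as one of the two boundary values tends to zero, however slowly. We also sharpen the theorem of \cite{L} in its original form by showing that $|d(k)|\geq1$.

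The proof combines a Liouville theorem with an almost monotone quantity, a strategy that goes back to Martel and Merle \cite{MM}; for Morawetz estimates used in a similar spirit, see \cite{T,SS}. From the integrable theory we use the linear evolution of the Marchenko kernel \cite{ZS}, the trace formulas \cite{FT}, and the contour deformation of the unified transform \cite{F}. Replacing the boundary by a localized force on the line is also the starting point of \cite{ACK}. The sharp constant comes from two further ingredients: a virial identity with Fresnel weights, and an average over time against a particular probability measure.

We note that, unlike \cite{AK1,AK2,ACK}, our argument gives no rate of convergence. Solutions with a nonzero background at $x=\infty$, and hence dark solitons, are not considered.

\section{Main results}

By a solution of the defocusing NLS equation
\begin{align}\label{nls}
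iq_t+q_{xx}-2|q|^2q=0
\end{align}
we mean a continuous function which satisfies (\ref{nls}) in the sense of distributions. Let $\R_+=(0,\infty)$. We consider solutions in $\R_+\times\R_+$ which are continuous up to the boundary and obey
\begin{align}\label{H1}
\sup_{t\geq0}\|q(\cdot,t)\|_{H^1(\R_+)}<\infty.
\end{align}
The Dirichlet value is $g_0(t)=q(0,t)$. The Neumann value $g_1=q_x(0,\cdot)$ is the distribution defined by
\begin{align}\label{g1def}
\langle g_1,\phi(0,\cdot)\rangle=-\int_0^\infty\!\!\int_0^\infty\big(iq\phi_t+q_x\phi_x+2|q|^2q\phi\big)\,dx\,dt,\qquad \phi\in C_c^\infty([0,\infty)\times\R_+).
\end{align}
(Cutting $\phi$ off near $x=0$ shows that the right-hand side vanishes if $\phi(0,\cdot)=0$.) We say that $g_j$ \emph{tends weakly to zero} if $g_j(\cdot+T)\to0$ in the sense of distributions as $T\to\infty$. This holds, in particular, if $g_j(t)\to0$.

\begin{theorem}\label{mainth}
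Let $q$ be a solution of \eqref{nls} which satisfies \eqref{H1}.
\begin{enumerate}[\upshape(a)]
\item Whenever $0<R<R'<\infty$,
\begin{align}\label{mainbounds}
\limsup_{t\to\infty}\,\sup_{x\geq R}|q(x,t)|\leq\frac1R,\qquad \limsup_{t\to\infty}\int_R^{R'}|q(x,t)|^2dx\leq\frac1R.
\end{align}
\item The following are equivalent: $g_0$ tends weakly to zero; $g_1$ tends weakly to zero; $\sup_{x\geq0}|q(x,t)|\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

By (a), $q(x(t),t)\to0$ along every path with $x(t)\to\infty$, whatever its speed. Also, if $|q|$ is periodic in $t$, then $|q(x,t)|\leq1/x$ everywhere. The solution $1/(x+x_0)$, with $x_0\to0$ and $R'\to\infty$, shows that the constant $1$ is optimal in both inequalities of (\ref{mainbounds}).

For classical solutions we have
$$\frac{d}{dt}\int_0^\infty|q|^2dx=2\im(\bar g_0g_1),\qquad \frac{d}{dt}\int_0^\infty(|q_x|^2+|q|^4)\,dx=-2\re(\bar g_0'g_1).$$
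Hence (\ref{H1}) holds under the assumption of \cite{L} that $(1+t)\partial^ig_j\in L^1(\R_+)$ for $j=0,1$ and $i=0,1,2$. It holds for all the solutions constructed in \cite{CB} for which $g_0\in H^1(\R_+)$, see \cite[Section 2]{AK2}. It also holds for the non-decaying data $g_0=\alpha e^{i\omega t}$ with $\omega>0$, since $\int(|q_x|^2+|q|^4+\omega|q|^2)\,dx$ is then conserved. Some such hypothesis is necessary: there are solutions which decay as $x\to\infty$ and approach a plane wave near the $t$-axis \cite{FLQ}.

Theorem \ref{mainth} rests on the following Liouville theorem for solutions that exist for all real $t$.

\begin{theorem}\label{liouville}
Let $u$ be a solution of \eqref{nls} in $\R_+\times\R$. Suppose that $x|u(x,t)|$ is bounded or, more generally, that there is a constant $C_0$ such that
\begin{align}\label{H}
\int_\tau^{\tau+R^2}\bigg(\int_R^{2R}|u|^3dx\bigg)^4dt\leq C_0R^{-6},\qquad R>0,\quad\tau\in\R.
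\end{align}
Then
$$|u(x,t)|\leq\frac1x\quad\text{and}\quad\int_x^\infty|u(y,t)|^2dy\leq\frac1x,\qquad x>0,\quad t\in\R.$$
\end{theorem}

Finally, we return to the setting of \cite{FIS,L}, in which $q$ is smooth and decays rapidly as $x\to\infty$. Equation (\ref{nls}) has the Lax pair
\begin{align}\label{lax}
\mu_x+ik[\sigma_3,\mu]=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}\mu,\qquad
\mu_t+2ik^2[\sigma_3,\mu]=\begin{pmatrix}-i|q|^2&2kq+iq_x\\ 2k\bar q-i\bar q_x&i|q|^2\end{pmatrix}\mu,
\end{align}
where $\sigma_3=\operatorname{diag}(1,-1)$. Let $\mu_3$ and $\mu_1$ be the solutions which are normalized to the identity at $x=\infty$ and at $(x,t)=(0,\infty)$, respectively, and let $[\mu]_j$ denote the $j$th column of $\mu$. For $k$ in the closed second quadrant $\bar D_2$, the spectral function is
$$d(k)=\det\big([\mu_1(0,0,k)]_1,[\mu_3(0,0,k)]_2\big).$$
The main result of \cite{L} states that $d(k)\neq0$ under the decay assumption recalled above.

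\begin{theorem}\label{dth}
If $g_0$, $g_1$, and $|g_0|^2$ belong to $L^1(\R_+)$, then $|d(k)|\geq1$ for all $k\in\bar D_2$.
\end{theorem}

\section{Proof of Theorem \ref{mainth}}

In this section we take Theorem \ref{liouville} for granted. For a solution $u$, let $\rho=|u|^2$ and $j=\im(\bar uu_x)$. The conservation laws
$$\rho_t+2j_x=0,\qquad j_t+\big(2|u_x|^2+\rho^2-\tfrac12\rho_{xx}\big)_x=0$$
imply that, for real weights $W_0(x,t)$ and $W_1(x,t)$,
\begin{align}\nonumber
\frac{d}{dt}\int(W_1j+W_0\rho)\,dx=\int\Big\{&(\partial_xW_1)(2|u_x|^2+\rho^2)-\tfrac12(\partial_x^3W_1)\rho\\ \label{virial}
&+(\partial_tW_1+2\partial_xW_0)j+(\partial_tW_0)\rho\Big\}dx.
\end{align}
Mollification in $x$ justifies the time-integrated form of (\ref{virial}) for solutions bounded in $H^1$ and for the weights used in this section, which vanish near $x=0$.

Let $t_n\to\infty$ and $y_n\geq0$ be such that $y_n/t_n\to\sigma<\infty$, and assume that either $y_n\equiv0$ or $y_n\to\infty$. By Galilean invariance, the functions
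$$u_n(x,t)=e^{-i(\sigma x/2+\sigma^2t/4)}q(x+y_n+\sigma t,t+t_n)$$
solve (\ref{nls}). Since $q$ is bounded in $H^1$ and $q_t$ is bounded in $H^{-1}$, the function $q$ is bounded and uniformly continuous. A subsequence of $u_n$ therefore converges, locally uniformly on $[0,\infty)\times\R$, to a solution $u$ which is bounded in $H^1(\R_+)$. We call $u$ a \emph{limit solution}.

\claim{1} There is an absolute constant $C$ such that every limit solution satisfies
\begin{align}\label{morawetz}
\int_\tau^{\tau+R^2}\!\!\int_R^{2R}(|u_x|^2+|u|^4)\,dx\,dt\leq\frac CR,\qquad R>0,\quad\tau\in\R.
\end{align}

\claimproof{1}
Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[3,\infty)$, such that $\zeta'$ is the fourth power of a smooth function and $\zeta'>0$ on $[1,2]$. Then $|\zeta'''|^2\leq C\zeta'$. Let $y(t)\geq0$ be affine with slope $c$, let $\ell(t)>0$ be Lipschitz, and put
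$$z=\frac{x-y(t)}{\ell(t)},\qquad J_c(t)=\int\zeta(z)\Big(j-\frac c2\rho\Big)dx,\qquad Dq=q_x-\frac{ic}2q,$$
where $\rho$ and $j$ refer to $q$. By (\ref{virial}),
$$J_c'=\frac1\ell\int\Big\{\zeta'(z)\big(2|Dq|^2+\rho^2-z\ell'\im(\bar qDq)\big)-\frac{\zeta'''(z)}{2\ell^2}\rho\Big\}dx.$$
For $\frac12\leq z\leq3$ we have
$$|z\ell'\im(\bar qDq)|\leq|Dq|^2+\tfrac14\rho^2+C(\ell')^4,\qquad \frac{|\zeta'''|}{2\ell^2}\rho\leq\tfrac14\zeta'\rho^2+C\ell^{-4}.$$
Consequently,
\begin{align}\label{Jineq}
J_c'\geq\frac1{2\ell}\int\zeta'(z)(|Dq|^2+\rho^2)\,dx-C\big(\ell^{-4}+(\ell')^4\big).
\end{align}

Fix $R$ and $\tau$. After passing to a further subsequence, we may assume that $t_{n+1}/t_n\to\infty$ and that the intervals $I_n=[t_n+\tau,t_n+\tau+R^2]$ are disjoint. On $I_n$, take $y(t)=y_n+\sigma(t-t_n)$ and $\ell=R$. In the gap between $I_n$ and $I_{n+1}$, let $y$ be the affine interpolant and let
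$$\ell(t)=\big(R^2+\operatorname{dist}(t,I_n\cup I_{n+1})\big)^{1/2}.$$
The slope $c_n$ of $y$ in the gap tends to $\sigma$, so $J_{c_n}-J_\sigma\to0$ uniformly. The integral of $\ell^{-4}+(\ell')^4$ over $I_n$ and the following gap is at most $CR^{-2}$. Thus (\ref{Jineq}) yields
$$J_\sigma(t_{n+1}+\tau)-J_\sigma(t_n+\tau)\geq\frac{1}{CR}\int_\tau^{\tau+R^2}\!\!\int_R^{2R}(|\partial_xu_n|^2+|u_n|^4)\,dx\,dt-\frac C{R^2}-o(1).$$
By (\ref{H1}), $J_\sigma$ is bounded, so the lower limit of the left-hand side is nonpositive. The claim follows by weak lower semicontinuity.
\claimend

\claim{2} Every limit solution satisfies (\ref{H}).

\claimproof{2}
The conditions (\ref{morawetz}) and (\ref{H}) are both invariant under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, so it is enough to prove (\ref{H}) for $R=1$. By (\ref{morawetz}), the integrals of $|u_x|^2$, $\rho$, and $|j|$ over $[\frac12,4]\times[\tau,\tau+1]$ are bounded by a constant. The law $\rho_t+2j_x=0$, tested against a cutoff function, then gives $\|u(\cdot,t)\|_{L^2(1,2)}\leq C$ for all $t\in[\tau,\tau+1]$. Hence
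$$\bigg(\int_1^2|u|^3dx\bigg)^4\leq C\|u\|_{L^2(1,2)}^{10}\|u\|_{H^1(1,2)}^2\leq C\|u\|_{H^1(1,2)}^2,$$
and it remains to integrate in time.
\claimend

We now prove (a). By Claim 2, Theorem \ref{liouville} applies to every limit solution. Taking $y_n\equiv0$, we obtain the second inequality in (\ref{mainbounds}). For the first one, let $t_n\to\infty$ and $x_n\geq R$, and suppose that $|q(x_n,t_n)|\to\alpha$. Up to a subsequence, one of the following cases occurs.
\begin{itemize}
\item If $x_n\to x_*<\infty$, take $y_n\equiv0$. Then $\alpha=|u(x_*,0)|\leq1/R$.
\item If $x_n\to\infty$ and $x_n/t_n$ has a finite limit, take $y_n=x_n-X$ with $X>0$. Then $\alpha=|u(X,0)|\leq1/X$. Since $X$ is arbitrary, $\alpha=0$.
\item If $x_n/t_n\to\infty$, then (\ref{virial}) with $W_1=0$ and $W_0=\zeta(3x/x_n)$ gives
$$\int_{x_n}^\infty|q(x,t_n)|^2dx\leq\int_{x_n/6}^\infty|q(x,0)|^2dx+\frac{Ct_n}{x_n}\to0.$$
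In view of (\ref{H1}), $\alpha=0$.
\end{itemize}
This proves (a).

To prove (b), suppose that $g_0$ or $g_1$ tends weakly to zero, and let $u$ be a limit solution with $y_n\equiv0$. Then the Dirichlet or the Neumann value of $u$ vanishes. By (\ref{g1def}), the odd or the even extension $U$ of $u$, respectively, solves (\ref{nls}) in $\R^2$. The function $U$ is bounded and $|U|\leq1/|x|$, so Theorem \ref{liouville} applies to $U(x-X,t)$ for every $X>0$. Thus $|u(x,t)|\leq1/(x+X)$ for every $X$, that is, $u=0$. It follows that $q(\cdot,t)\to0$ uniformly on bounded intervals, and by (a) uniformly on $\R_+$. Conversely, if $q(\cdot,t)\to0$ uniformly, then $g_0\to0$, and (\ref{g1def}) shows that $g_1$ tends weakly to zero.
\proofend

\section{Proof of Theorem \ref{liouville}}

Condition (\ref{H}) is preserved, with the same constant, by the maps $u\mapsto\lambda u(\lambda x,\lambda^2t+\tau)$ and $u\mapsto\overline{u(x,-t)}$. It is therefore enough to prove the two inequalities at $(x,t)=(1,0)$.

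The idea is as follows. The Marchenko kernel $F$ of a solution which does not radiate is a superposition of the waves $e^{-\kappa x-i\kappa^2t}$, $\kappa>0$. For a suitable polynomial $P$, this makes $P(-\partial_x)F$ at $x=1$ a time average of $F$ at $x=0$. Reflection coefficients are bounded by $1$, so the part of the solution beyond $x=1$ behaves as if its reflection coefficient were bounded by $1/|P|$. The trace formulas convert this into bounds on $u$. We first need two a priori estimates.

\claim{3} The derivatives $u_t$, $u_x$, $u_{xx}$ exist and are continuous, and
\begin{align}\label{decay}
|\partial_x^lu(x,t)|\leq Cx^{-1-l},\qquad l=0,1,2,
\end{align}
where $C$ depends only on $C_0$.

\claimproof{3}
Let $\psi$ be a smooth even function supported in $\frac14\leq|\lambda|\leq4$ such that $\sum_N\psi(\lambda/N^2)=1$ for $\lambda\neq0$, where $N$ runs over the integer powers of $2$. Let $\Pi_N$ be the convolution in $t$ which multiplies $e^{i\lambda t}$ by $\psi(\lambda/N^2)$. Put
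$$[f]_m=\sup_{R\geq1/4,\ \tau\in\R}R^{m-3/2}\bigg(\int_\tau^{\tau+R^2}\|f(\cdot,t)\|_{L^1(R,2R)}^4dt\bigg)^{1/4}.$$
Then $[f]_m\leq C\sup_{x\geq1/4,\,t}x^m|f|$. By (\ref{H}) and H\"older's inequality, $[\,|u|^2u\,]_3+[u]_1\leq C$. We first show that if $iw_t+w_{xx}=f$ and $[f]_3+[w]_1<\infty$, then
\begin{align}\label{linest}
\sup_{[1,2]\times\R}|\Pi_Nw|\leq CN^{-1/4}[f]_3+CN^{-10}[w]_1,\qquad N\geq1.
\end{align}

Define
$$E_N(x,t)=\frac1{2\pi}\int_\R e^{i\lambda t}\psi\Big(\frac{\lambda}{N^2}\Big)e(x,\lambda)\,d\lambda,\qquad
e(x,\lambda)=\begin{cases}-\dfrac{e^{-\sqrt\lambda|x|}}{2\sqrt\lambda},&\lambda>0,\\[3mm] \dfrac{\sin(\sqrt{|\lambda|}\max(-x,0))}{\sqrt{|\lambda|}},&\lambda<0.\end{cases}$$
Since $(\partial_x^2-\lambda)e$ is the Dirac mass at $x=0$, convolution with $E_N$ inverts $i\partial_t+\partial_x^2$ up to the factor $\Pi_N$. We have $E_N(x,t)=NE_1(Nx,N^2t)$. Van der Corput's lemma and integration by parts in the variable $\sqrt{|\lambda|}$ give, for $l=0,1$,
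$$|\partial_x^lE_N(x,t)|\leq CN^l|t|^{-1/2}\bigg(1+\frac{N^2|t|}{1+N|x|}\bigg)^{-10}.$$
For $x>0$ only positive $\lambda$ contribute, and $|\partial_x^lE_N|\leq CN^{1+l}e^{-Nx/4}(1+N^2|t|)^{-10}$. The $L^{4/3}(\R)$ norm of $|t|^{-1/2}(1+N|t|/R)^{-10}$ equals $C(R/N)^{1/4}$. Applying H\"older's inequality on time intervals of length $R^2$ and summing, we find, for $x\in[1,2]$ and $R\geq\frac14$,
\begin{align}\label{block}
\int_\R\int_R^{2R}|\partial_x^lE_N(x-y,t-\tau)||f(y,\tau)|\,dy\,d\tau\leq CN^{l-1/4}R^{7/4-m}[f]_m.
\end{align}
Let $\chi$ be a standard cutoff which equals $1$ on $[\frac12,L]$ and is supported in $[\frac14,2L]$. Then
$$\Pi_N(\chi w)=E_N*\big(\chi f+2(\chi'w)_x-\chi''w\big).$$
Summing (\ref{block}) over dyadic $R$, we see that $\chi f$ contributes at most $CN^{-1/4}[f]_3$ on $[1,2]\times\R$. The terms with derivatives of $\chi$ contribute $O(N^{3/4}L^{-1/4})[w]_1$ from $[L,2L]$, by (\ref{block}), and $O(N^{-10})[w]_1$ from $[\frac14,\frac12]$, by the estimate for $x>0$. Letting $L\to\infty$ proves (\ref{linest}).

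Next consider $u_{\rm low}=u-\sum_{N\geq1}\Pi_Nu$, which is the convolution of $u$ with a Schwartz function of $t$. It is bounded in $L^1(1,2)$ uniformly in $t$, and by the equation so is $\partial_x^2u_{\rm low}$. Hence $u_{\rm low}$ is bounded on $[1,2]\times\R$, and so are its time derivatives, since it is band-limited in $t$.

Let $(S_\gamma)$ denote the statement that $|\Pi_Nu|\leq CN^{-\gamma}$ on $[1,2]\times\R$ for all $N\geq1$ and all solutions obeying (\ref{H}), with $C=C(C_0,\gamma)$. By (\ref{linest}), $(S_{1/4})$ holds. Suppose that $(S_\gamma)$ holds for some $\gamma\in(0,2)$. Then $u$ is bounded and H\"older continuous in $t$ with exponent $\gamma/2$ on $[1,2]\times\R$, and by scaling
$$|u(x,t)|\leq Cx^{-1},\qquad|u(x,t)-u(x,t')|\leq Cx^{-1-\gamma}|t-t'|^{\gamma/2}.$$
With $\tilde\Pi_N=\Pi_{N/2}+\Pi_N+\Pi_{2N}$, it follows that $[\tilde\Pi_N(|u|^2u)]_3\leq CN^{-\gamma}$. Applying (\ref{linest}) to $w=\tilde\Pi_Nu$, we obtain $(S_{\gamma+1/4})$. After finitely many steps we reach $(S_{17/8})$. The series $\sum_{N\geq1}\partial_t\Pi_Nu$ then converges uniformly, so $u_t$ is continuous and bounded on $[1,2]\times\R$. The same is true of $u_{xx}=2|u|^2u-iu_t$, and thus of $u_x$. Scaling gives (\ref{decay}).
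\claimend

\claim{4} There is a constant $C$ such that
\begin{align}\label{logbound}
\int_1^L|u(x,t)|\,dx\leq\log L+C,\qquad L\geq1,\quad t\in\R.
\end{align}

\claimproof{4}
We may assume that $t=1$. Introduce the Fresnel integrals
$$\mathsf S(\xi)=\int_0^\xi\sin y^2\,dy,\qquad\mathsf C(\xi)=\int_0^\xi\cos y^2\,dy,\qquad\xi=\frac x{2\sqrt t}.$$
Both tend to $c_0=\sqrt{\pi/8}$ as $\xi\to\infty$, and $\mathsf S\geq0$ for $\xi\geq0$. Let
$$W_1=\tfrac12x^2\mathsf S+t(\xi\cos\xi^2-\mathsf C),\qquad W_0=\tfrac12x\mathsf C-\sqrt t\sin\xi^2.$$
Differentiation shows that $p:=\partial_xW_1=x\mathsf S\geq0$ and that
\begin{align}\label{adjoint}
\partial_tW_1+2\partial_xW_0=0,\qquad\partial_tW_0=\frac{\xi^2\cos\xi^2-\sin\xi^2}{2\sqrt t}=\frac{p_{xx}}2-\frac{2p_x}x+\frac{2p}{x^2}.
\end{align}
For $\xi\leq1$ we have $W_1=O(t\xi^5)$, $W_0=O(\sqrt t\,\xi^6)$, $p=O(\sqrt t\,\xi^4)$, and $p_x=O(\xi^3)$. By (\ref{decay}), no boundary terms at $x=0$ arise below.

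Let $\chi$ be a smooth function with $0\leq\chi\leq1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$I(t)=\int_0^\infty\chi(x/L)(W_1j+W_0\rho)\,dx,\qquad1\leq t\leq L^2.$$
We compute $I'$ by (\ref{virial}), insert the inequality
$$2|u_x|^2+\rho^2=2\Big|u_x+\frac ux\Big|^2+\Big(\rho-\frac1{x^2}\Big)^2-\frac{2\rho_x}x-\frac1{x^4}\geq-\frac{2\rho_x}x-\frac1{x^4}$$
in the term with the factor $\chi p$, and integrate the term containing $\rho_x$ by parts. By (\ref{adjoint}), the terms that are linear in $\rho$ and $j$ cancel, except for those in which $\chi$ is differentiated. All terms with a derivative of $\chi$ are supported in $L\leq x\leq2L$, where $W_1=O(L^2)$, $|W_0|+p=O(L)$, and $p_x=O(L/\sqrt t)$. By (\ref{decay}), their total contribution is $O(L^{-1}t^{-1/2})$. Since $\int_0^\infty\mathsf S\xi^{-3}d\xi=c_0$, we get
$$I'(t)\geq-\int_0^\infty\frac p{x^4}\,dx-\frac C{L\sqrt t}=-\frac{c_0}{4t}-\frac C{L\sqrt t}.$$
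Moreover, $I(L^2)=O(1)$. Thus $I(1)\leq\frac12c_0\log L+C$.

At $t=1$ we have $W_1=\frac12c_0x^2+O(1)$ and $W_0=\frac12c_0x+O(1)$. Using (\ref{decay}) again, we conclude that
$$\int_1^L(x\rho+x^2j)(x,1)\,dx\leq\log L+C.$$
The solution $\overline{u(x,2-t)}$ gives the same inequality with $-j$ in place of $j$. Therefore $\int_1^Lx\rho\,dx\leq\log L+C$, and the claim follows from $2|u|\leq x\rho+1/x$.
\claimend

From now on, $\nu$ is either $1$ or $2$, and
$$P(\kappa)=1+\kappa\quad\text{if }\nu=1,\qquad P(\kappa)=1+\kappa+\tfrac12\kappa^2\quad\text{if }\nu=2.$$
The case $\nu=1$ will give the bound on the mass, and the case $\nu=2$ the pointwise bound.

\claim{5} There is a symmetric probability measure $K$ on $\R$ such that
\begin{align}\label{Kdef}
\int_\R e^{i\kappa^2t}dK(t)=P(\kappa)e^{-\kappa},\qquad\kappa\geq0.
\end{align}

\claimproof{5}
We have
$$\kappa-\log P(\kappa)=\int_0^1H(y\kappa)\frac{dy}y,\qquad\text{where}\quad H(\kappa)=\frac{\kappa^{\nu+1}}{\nu!\,P(\kappa)}.$$
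If $\vartheta=\arg\kappa\in(0,\pi/4)$, then $0<\arg P(\kappa)<\nu\vartheta$, so $\vartheta<\arg H(\kappa)<(\nu+1)\vartheta<\pi$. As a function of $z=\kappa^4$, the left-hand side is therefore nonnegative on $\R_+$, vanishes at $z=0$, and extends to an analytic map of the upper half-plane into itself. Every such function is a Bernstein function, and the exponential of minus a Bernstein function is the Laplace transform of a positive measure on $[0,\infty)$; see \cite[Chapters 1, 3, and 6]{SSV}. Hence $P(\kappa)e^{-\kappa}=\int e^{-y\kappa^4}d\varpi(y)$, where $\varpi$ is a probability measure. We can take $K$ to be the corresponding mixture of centered Gaussian distributions.
\claimend

Since $u$ need not be integrable in $x$, we approximate it by rapidly decaying solutions. Fix $\delta>0$. Let $v(x,t)=\theta(x)u(x+\delta,t)$, where $\theta$ is smooth, vanishes for $x\leq-\delta/2$, and equals $1$ for $x\geq-\delta/4$. By Claim 3, $v$ is a bounded continuous curve in $H^1(\R)$, and
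\begin{align}\label{forced}
iv_t+v_{xx}-2|v|^2v=f
\end{align}
with a bounded function $f$ supported in $-\delta/2\leq x\leq-\delta/4$.

We use the standard $L^2$ theory for (\ref{forced}), see \cite{Ts,Caz}. Initial data in $L^2(\R)$ and a force in $L^1_{\rm loc}(\R;L^2)$ determine a unique global solution in $C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$, which depends continuously on these data on bounded time intervals. If the initial data belong to the Schwartz space $\mathcal S$ and the force to $C_c^\infty(\R^2)$, then the solution belongs to $C^\infty(\R;\mathcal S)$.

We can thus find solutions $v_n\in C^\infty(\R;\mathcal S)$ of (\ref{forced}), with forces $f_n\in C_c^\infty((-\infty,0)\times(-n,n))$, such that $\|v_n(\cdot,t)-v(\cdot,t)\|_{L^2}\leq1/n$ for $|t|\leq n$. We take the initial data $V_n=v_n(\cdot,0)$ to be mollifications of $\chi(x/L_n)v(x,0)$, with $L_n\to\infty$ and mollification length tending to zero. Mass is conserved for $|t|\geq n$, so $\|v_n(\cdot,t)\|_{L^2}$ is bounded uniformly in $n$ and $t$. By Claims 3 and 4,
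\begin{align}\label{Vn}
|\partial_x^lV_n(x)|\leq Cx^{-1-l}\quad(x\geq1,\ l=0,1,2),\qquad\int_1^L|V_n|\,dx\leq\log L+C\quad(L\geq1),
\end{align}
and
\begin{align}\label{tail}
\limsup_{n\to\infty}\|v_n(\cdot,t)\|_{L^2(X,\infty)}\leq CX^{-1/2},\qquad X\geq1,\quad t\in\R.
\end{align}
We multiply each $v_n$ by a unimodular constant so that $\alpha_n:=V_n(1)\geq0$, and pass to a subsequence along which these constants converge. Then $V_n$ converges locally uniformly and in $L^2$ to a unimodular multiple of $v(\cdot,0)$. In what follows, the constants $C$ are independent of $n$. The index $n$ is suppressed on the spectral quantities when no confusion can arise.

We write $s=2k$ and $\kappa=-is$, so that $\re\kappa\geq0$ when $\im s\geq0$. The components $b(x,t,s)$ and $a(x,t,s)$ of the column $[\mu_3]_2$ associated with $v_n$ are determined by
\begin{align}\label{jost}
b_x=\kappa b+v_na,\qquad a_x=\bar v_nb,\qquad(b,a)\to(0,1)\quad\text{as }x\to\infty.
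\end{align}
They are bounded and analytic for $\im s>0$ and smooth up to the real axis. Since $\partial_x(|a|^2-|b|^2)=-2(\re\kappa)|b|^2$, we have
\begin{align}\label{unitary}
|a|^2-|b|^2\geq1,\quad\text{with equality for real $s$.}
\end{align}
The quotient $m=b/a$ solves $m_x=\kappa m+v_n-\bar v_nm^2$. This gives the usual expansion as $s\to\infty$ in the closed upper half-plane \cite{FT}:
\begin{align}\label{expansion}
m=-\frac{v_n}\kappa-\frac{\partial_xv_n}{\kappa^2}-\frac{\partial_x^2v_n-|v_n|^2v_n}{\kappa^3}+O(\kappa^{-4}),\qquad\log a=-\int_x^\infty\bar v_nm\,dy.
\end{align}
Comparing (\ref{expansion}) with the Poisson representation of $\log|a|$ yields the trace formula
\begin{align}\label{trace1}
\frac1{2\pi}\int_\R\log|a(X,t,s)|^2ds=\int_X^\infty|v_n(x,t)|^2dx.
\end{align}

For real $s$, we define
\begin{align}\label{rdef}
r^X(t,s)=-e^{-isX}\frac{\overline{b(X,t,s)}}{a(X,t,s)}=\int_X^\infty\frac{\overline{v_n(y,t)}\,e^{-isy}}{a(y,t,s)^2}\,dy,
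\end{align}
where the second equality follows from (\ref{jost}) and (\ref{unitary}). The reflection coefficient $r=\lim_{X\to-\infty}r^X$ belongs to $C^\infty(\R_t;\mathcal S)$ and satisfies $|r|\leq1$. By (\ref{rdef}),
\begin{align}\label{local}
e^{isX}(r-r^X)\ \text{extends to a bounded analytic function of }s\text{ for }\im s>0.
\end{align}
The Marchenko kernel is
$$F(x,t)=\frac1{2\pi}\int_\R r(t,s)e^{isx}ds.$$

\claim{6} We have $\|F(\cdot,t)\|_{L^2(X,\infty)}\leq\|v_n(\cdot,t)\|_{L^2(X,\infty)}$ for all $X$ and $t$. The function $F_t+iF_{xx}$ vanishes if $x\geq0$ or $|t|\geq n$.

\claimproof{6}
By (\ref{local}), $F$ coincides for $x>X$ with the inverse Fourier transform of $r^X$. Since $|r^X|^2=1-|a|^{-2}\leq\log|a|^2$, the first assertion follows from Plancherel's theorem and (\ref{trace1}).

If the force vanishes for $x\geq X$, then the $t$-part of (\ref{lax}) holds at $x=X$:
$$b_t=-i(s^2+|v_n|^2)b+(sv_n+i\partial_xv_n)a,\qquad a_t=(s\bar v_n-i\partial_x\bar v_n)b+i|v_n|^2a.$$
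Together with (\ref{unitary}), this gives
$$\partial_tr^X-is^2r^X=-(s\bar v_n-i\partial_x\bar v_n)\,e^{-isX}a^{-2}\big|_{x=X}.$$
For $X=0$, the right-hand side is analytic and of at most linear growth in the upper half-plane, so its inverse Fourier transform is supported in $x\leq0$. For $|t|\geq n$ we may let $X\to-\infty$, which gives $r_t=is^2r$.
\claimend

By Claim 6, we can define the amplitude of the outgoing and incoming radiation by
$$\tilde r(s)=\begin{cases}e^{-is^2t}r(t,s)\ \text{ with any }t\geq n,&s<0,\\ e^{-is^2t}r(t,s)\ \text{ with any }t\leq-n,&s>0.\end{cases}$$
We also put $\Delta(s)=P(-is)e^{is}-P(|s|)e^{-|s|}$. Since $P(\kappa)e^{-\kappa}=1+O(\kappa^{\nu+1})$,
\begin{align}\label{Deltabound}
|\Delta(s)|\leq C\min(s^2,1)\,|P(-is)|,\qquad s\in\R.
\end{align}

\claim{7} Let $G$ be bounded and continuous for $\im s\geq0$, analytic for $\im s>0$, and integrable on $\R$. Then
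\begin{align}\label{key}
\bigg|\int_\R G(s)P(-is)e^{is}r(0,s)\,ds-\int_\R G\Delta\tilde r\,ds\bigg|\leq\int_\R|G|\,ds.
\end{align}
Furthermore, $\tilde r_n\to0$ in the weak-$*$ topology of $L^\infty(\R)$ as $n\to\infty$.

\claimproof{7}
By Claim 6, $\beta:=r_t-is^2r$ vanishes for $|t|\geq n$ and is the Fourier transform of a Schwartz function supported in $x\leq0$. Hence $\beta$ is analytic and rapidly decreasing in the upper half $s$-plane. We have
$$r(t,s)-e^{is^2t}\tilde r(s)=\begin{cases}\int_{-\infty}^te^{is^2(t-\tau)}\beta(\tau,s)\,d\tau,&s>0,\\[1mm] -\int_t^\infty e^{is^2(t-\tau)}\beta(\tau,s)\,d\tau,&s<0.\end{cases}$$
The exponential is bounded in the first quadrant in the first case, and in the second quadrant in the second case. We multiply by $G(s)e^{isx}$ with $x\geq0$, integrate, and rotate both half-axes onto $i\R_+$. The result is
$$\int_\R G\,r\,e^{isx}ds=\int_\R G\,\tilde r\,e^{isx+is^2t}ds+i\int_0^\infty G(i\kappa)\bigg(\int_\R e^{i\kappa^2\tau}\beta(\tau,i\kappa)\,d\tau\bigg)e^{-\kappa x-i\kappa^2t}d\kappa.$$
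Denote the left-hand side by $\Phi(x,t)$. By Claim 5, the functional
$$\Phi\mapsto\big(P(-\partial_x)\Phi\big)(1,0)-\int_\R\Phi(0,t)\,dK(t)$$
annihilates $e^{-\kappa x-i\kappa^2t}$ and maps $e^{isx+is^2t}$ to $\Delta(s)$. Its value at $\Phi$ is therefore $\int G\Delta\tilde r\,ds$. Since $|\Phi(0,t)|\leq\int|G|\,ds$ and $K$ is a probability measure, (\ref{key}) follows.

For the second assertion, let $\eta\in C_c^\infty((-\infty,0))$ and $\varphi(x,t)=\int\eta(s)e^{isx+is^2t}ds$. Then $\varphi_t+i\varphi_{xx}=0$. By nonstationary phase, there is an $\epsilon>0$ such that $\|\varphi(\cdot,t)\|_{H^1(-\infty,\epsilon t)}=O(t^{-2})$ as $t\to+\infty$. Let $\theta_1$ be smooth, with $\theta_1=0$ for $x\leq0$ and $\theta_1=1$ for $x\geq1$, and put $Y_n(t)=\int\theta_1F_n\bar\varphi\,dx$. By Claim 6,
$$Y_n'=-i\int F_n(\theta_1''\bar\varphi+2\theta_1'\bar\varphi_x)\,dx=O(t^{-2})$$
uniformly in $n$, and by Parseval's identity $Y_n(t)\to\int\tilde r_n\bar\eta\,ds$ as $t\to+\infty$. Hence, for large $T$,
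$$\bigg|\int\tilde r_n\bar\eta\,ds\bigg|\leq|Y_n(T)|+\frac CT\leq C\|v_n(\cdot,T)\|_{L^2(\epsilon T,\infty)}+\frac CT.$$
Letting first $n\to\infty$ and then $T\to\infty$, we see from (\ref{tail}) that $\int\tilde r_n\bar\eta\,ds\to0$. If $\eta\in C_c^\infty(\R_+)$, the same argument applies with $t\to-\infty$. Since $|\tilde r_n|\leq1$, this proves the claim.
\claimend

It remains to choose $G$. Write $V=V_n$ and $\alpha=\alpha_n$, evaluate $a$ and $b$ at $(x,t)=(1,0)$, and set
$$(\cA,\cB)=(a,b)\quad\text{if }\nu=1,\qquad(\cA,\cB)=\Big(a+\frac{\alpha(a-b)}\kappa,\ b+\frac{\alpha(a-b)}\kappa\Big)\quad\text{if }\nu=2.$$
The second pair is motivated by continuing $V$ to $x<1$ as $\alpha/(1+\alpha(1-x))$. For this pair,
$$|\cA|^2-|\cB|^2=|a|^2-|b|^2+2\alpha|a-b|^2\re(1/\kappa).$$
In both cases, $|\cA|^2-|\cB|^2\geq1$, with equality for real $s\neq0$. For fixed $n$, (\ref{expansion}) shows that $\cA\to1$ and $\cB=O(s^{-\nu})$ as $s\to\infty$. Consequently,
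$$h=-s^{2\nu-2}\cA\cB$$
is bounded and continuous for $\im s\geq0$ and analytic for $\im s>0$.

\claim{8} We have $|\cB_n(s)|\leq C|s|^{-\nu}$ for real $s\neq0$, and $\cA_n$ and $\cB_n$ converge pointwise on $\R\setminus\{0\}$.

\claimproof{8}
In this proof $s\neq0$ is real, and $a$ and $b$ are regarded as functions of $x\geq1$ at $t=0$. The function $\mathsf e=\kappa b+Va$ satisfies $\mathsf e_x=\kappa\mathsf e+V'a+|V|^2b$, so
\begin{align}\label{edef}
\mathsf e(x)=-\int_x^\infty e^{-\kappa(y-x)}(V'a+|V|^2b)\,dy.
\end{align}
Let $M(x)=\sup_{y\geq x}(|a(y)|+|b(y)|)$. By (\ref{Vn}), $|\mathsf e(x)|\leq CM(x)/x$. Using $b=(\mathsf e-Va)/\kappa$ and $a=1-\int_x^\infty\bar Vb\,dy$, we obtain $|a-1|+|b|\leq CM(x)/(|s|x)$. Hence there is a constant $C_1$ such that
\begin{align}\label{far}
M(x)\leq2,\qquad|a(x)-1|+|b(x)|\leq\frac C{|s|x},\qquad x\geq\max(1,C_1/|s|).
\end{align}

If $|s|\leq C_1$, then Gr\"onwall's inequality and the second estimate in (\ref{Vn}) give
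$$|a(1)|+|b(1)|\leq2\exp\int_1^{C_1/|s|}|V|\,dx\leq\frac C{|s|},$$
and so $|\cB|\leq C|s|^{-\nu}$. If $|s|\geq C_1$, then (\ref{far}) holds for all $x\geq1$, which settles the case $\nu=1$. For $\nu=2$, we integrate the first term in (\ref{edef}) by parts, using $(V'a)_x=V''a+V'\bar Vb$. This gives $|\mathsf e(1)|\leq C/|s|$, and thus $|\kappa\cB|=|\mathsf e(1)-\alpha b(1)|\leq C/|s|$.

Finally, fix $s$. By (\ref{far}), $(b_n,a_n)(X)\to(0,1)$ as $X\to\infty$, uniformly in $n$. The transfer matrices of (\ref{jost}) over $[1,X]$ converge as $n\to\infty$, and by (\ref{Vn}) their norms are $O(X)$. By (\ref{far}), the vectors $(b_n,a_n)(1)$ therefore form a bounded sequence. Each of its limit points is the value at $x=1$ of a solution of (\ref{jost}), with the limiting potential, which tends to $(0,1)$ as $x\to\infty$. Such a solution is unique: a second one would have zero Wronskian with the first, hence be proportional to it, and hence be equal to it. This proves convergence.
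\claimend

\claim{9} Let $\mathcal E_n=\frac1{2\pi}\int_\R s^{2\nu-2}\log|\cA_n|^2ds$. Then
$$\mathcal E_n=\int_1^\infty|V_n|^2dx\quad\text{if }\nu=1,\qquad\mathcal E_n\geq\tfrac43\alpha_n^3\quad\text{if }\nu=2.$$

\claimproof{9}
The case $\nu=1$ is (\ref{trace1}). Let $\nu=2$. The harmonic function $\log|\cA|$ is nonnegative, tends to zero at infinity, and has at most a logarithmic singularity at $s=0$. It is therefore the Poisson integral of its boundary values. As $\kappa\to+\infty$,
$$\log|\cA(i\kappa)|=\frac1{2\pi}\int_\R\frac{\kappa\log|\cA(s)|^2}{s^2+\kappa^2}\,ds=\frac{\rm const}\kappa-\frac{\mathcal E_n}{\kappa^3}+o(\kappa^{-3}).$$
On the other hand, by (\ref{expansion}),
$$\cA=a\Big(1+\frac\alpha\kappa+\frac{\alpha^2}{\kappa^2}+\frac{\alpha V'(1)}{\kappa^3}+O(\kappa^{-4})\Big).$$
The coefficient of $\kappa^{-3}$ in the logarithm of the bracket is $\alpha V'(1)-\frac23\alpha^3$. In $\log a$ it is
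$$\int_1^\infty\bar V(V''-|V|^2V)\,dx=-\alpha V'(1)-\int_1^\infty(|V'|^2+|V|^4)\,dx.$$
It follows that
$$\mathcal E_n=\int_1^\infty(|V'|^2+|V|^4)\,dx+\tfrac23\alpha^3\geq2\int_1^\infty|V|^2|V'|\,dx+\tfrac23\alpha^3\geq\tfrac43\alpha^3.$$
\claimend

\claim{10} $\limsup_{n\to\infty}\mathcal E_n$ is at most $1$ if $\nu=1$, and at most $\frac43$ if $\nu=2$.

\claimproof{10}
Let $\Lambda\geq1$ and $\Omega(s)=(1-is/\Lambda)^{-2}$. The polynomial $P$ has no zeros for $\re\kappa\geq0$, so we may apply Claim 7 with
$$G_n(s)=\frac{h_n(s)\Omega(s)}{P(-is)}.$$

We first evaluate the main term in (\ref{key}). By (\ref{local}), $e^{is}r(0,s)$ differs from $-\bar b/a$ by a function which is bounded and analytic in the upper half-plane. If $\nu=1$, then $-h\bar b/a=|\cB|^2$. If $\nu=2$, then $\bar b\cA-a\bar\cB=\alpha/\kappa$ for real $s$, whence
$$-\frac{h\bar b}a=s^2|\cB|^2-\frac{\alpha\kappa\cB}a,$$
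and the last term is again bounded and analytic. By Cauchy's theorem, the product of $\Omega$ and a bounded analytic function has integral zero. Therefore
$$\int_\R G_nP(-is)e^{is}r(0,s)\,ds=\int_\R s^{2\nu-2}|\cB_n|^2\,\Omega\,ds.$$

Next, Claim 8 gives $|h_n|\leq C(1+s^{-2})$, so that $|G_n\Delta|\leq C|\Omega|$ by (\ref{Deltabound}). Since $G_n$ converges pointwise, $G_n\Delta$ converges in $L^1(\R)$. As $\tilde r_n\to0$ weak-$*$, we conclude that $\int G_n\Delta\tilde r_n\,ds\to0$. Put
$$w(s)=\frac1{|P(-is)|}=\Big(1+\frac{s^{2\nu}}{(\nu!)^2}\Big)^{-1/2}.$$
Then (\ref{key}) implies that, for fixed $\Lambda$,
\begin{align}\label{almost}
\int_\R s^{2\nu-2}|\cB_n|^2\re\Omega\,ds\leq\int_\R s^{2\nu-2}|\cA_n||\cB_n|\,w\,|\Omega|\,ds+o(1),\qquad n\to\infty.
\end{align}

The function $y\mapsto-\log(1-y^2)$ is convex on $[0,1)$. Comparing its value at $w$ with its tangent at $y=|\cB|/|\cA|$, we obtain
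\begin{align}\label{convex}
\log|\cA|^2\leq-\log(1-w^2)+2\big(|\cB|^2-w|\cA||\cB|\big).
\end{align}
We multiply (\ref{convex}) by $s^{2\nu-2}|\Omega|$, integrate, and use (\ref{almost}). Both $|\Omega|-\re\Omega$ and $1-|\Omega|$ lie between $0$ and $2s^2/(s^2+\Lambda^2)$, and by Claim 8
$$s^{2\nu-2}\log|\cA_n|^2\leq s^{2\nu-2}|\cB_n|^2\leq Cs^{-2}.$$
Replacing $\re\Omega$ by $|\Omega|$ in (\ref{almost}), and $|\Omega|$ by $1$ in the integral of $s^{2\nu-2}|\Omega|\log|\cA_n|^2$, therefore costs at most $C/\Lambda$, with $C$ independent of $n$ and $\Lambda$. Hence
$$\limsup_{n\to\infty}\mathcal E_n\leq\frac1{2\pi}\int_\R s^{2\nu-2}\log\Big(1+\frac{(\nu!)^2}{s^{2\nu}}\Big)ds+\frac C\Lambda.$$
The first term on the right-hand side equals $1$ for $\nu=1$ and $\frac43$ for $\nu=2$. Letting $\Lambda\to\infty$ proves the claim.
\claimend

Claims 9 and 10 show that $\int_{1+\delta}^\infty|u(x,0)|^2dx\leq1$ and $|u(1+\delta,0)|\leq1$. Since $\delta>0$ was arbitrary, Theorem \ref{liouville} follows.
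\proofend

\begin{remark}
For $V(x)=1/x$ we have $a=1+1/\kappa$ and $b=-1/\kappa$ at $x=1$. Then $|\cB/\cA|=w$ for both values of $\nu$, which explains the choice of $P$. The Marchenko kernel of this potential vanishes identically for $x>1$, so the kernel does not determine a solution that decays only like $1/x$. This is why the proof tests the kernel against $G_n$ instead of solving the Marchenko equation. The coefficient $1$ of $\log L$ in Claim 4 is what keeps the singularity of $G_n$ at $s=0$ under control.
\end{remark}

\section{Proof of Theorem \ref{dth}}

Fix $k\in\bar D_2$, and write
$$[\mu_1(0,t,k)]_1=(m_1(t),m_2(t))^T,\qquad[\mu_3(0,t,k)]_2=(b(t),a(t))^T.$$
Since $\im k^2\leq0$, the integrability assumptions ensure that the Volterra equation for the first of these columns is solvable and that $(m_1,m_2)\to(1,0)$ as $t\to\infty$. The matrix in the $t$-part of (\ref{lax}) is trace-free, so the determinant of the two columns is independent of $t$. Thus $d(k)=m_1(t)a(t)-m_2(t)b(t)$ for every $t\geq0$. The inequality (\ref{unitary}), applied to the potential $q(\cdot,t)$, gives $|a(t)|\geq1$ and $|b(t)|\leq|a(t)|$. For large $t$ we therefore have
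$$|d(k)|\geq|a(t)|\big(|m_1(t)|-|m_2(t)|\big)\geq|m_1(t)|-|m_2(t)|,$$
and the right-hand side tends to $1$.
\proofend

\end{document}
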